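\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\mult}{mult}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\cO}{\mathcal O}
\newcommand{\sa}{\mathsf a}
\renewcommand{\sb}{\mathsf b}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{prob}{Problem}

\begin{document}

\title{Maximal circle actions and a critical modulus of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study actions of a closed surface group on the circle with maximal Euler number. Ghys proved that such an action is minimal if it is of class $C^2$, and non-minimal examples of class $C^1$ have been announced by Tholozan. We locate the transition. If the derivatives have modulus of continuity $o(t\log^2(1/t))$, the action is minimal, and hence topologically conjugate to a Fuchsian action. For every $\beta>2$ we construct a maximal action with an exceptional minimal set whose derivatives have modulus $t\log^\beta(1/t)$. In particular, Ghys's theorem holds in the Zygmund class and fails in every class $C^{1+\alpha}$, $\alpha<1$.
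\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be the fundamental group of a closed orientable surface of genus $g\ge2$, acting on the circle by orientation-preserving homeomorphisms. The Euler number of the action is at most $2g-2$ in absolute value, and the action is called \emph{maximal} when equality holds. Matsumoto \cite{Ma} showed that a maximal action is semi-conjugate to a Fuchsian action on $\partial\HH$. The semi-conjugacy may collapse intervals, and in that case the action has a minimal Cantor set, called an \emph{exceptional minimal set}. Ghys \cite{Gh1} proved that this never happens in class $C^2$, which is the analogue for surface groups of Denjoy's theorem. (In class $C^3$ the conjugacy is even differentiable \cite{Gh2}.) In the other direction, Tholozan \cite{Th} has announced non-minimal maximal actions of class $C^1$, obtained from Kleinian surface groups in discussions with Ghazouani and Dal'Bo. This leaves the problem of finding the regularity at which minimality is lost. For the general programme of finding such thresholds, see \cite[Section 4]{Na}.

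A \emph{modulus} is a concave increasing function $\omega$ with $\omega(0)=0$. An action is \emph{of class $C^{1+\omega}$} if each element acts by a $C^1$ diffeomorphism whose derivative has modulus of continuity a multiple of $\omega$. We write $\omega_\beta$ for a modulus equal to $t\log^\beta(1/t)$ near $0$. Our first result extends the theorem of Ghys.

\begin{thm}\label{thm:min}
Suppose that $\omega(t)=o(t\log^2(1/t))$ as $t\to0$. Then every maximal action of $\Gamma$ of class $C^{1+\omega}$ is minimal, and so is topologically conjugate to a Fuchsian action.
\end{thm}

The exponent $2$ may look accidental. For a single diffeomorphism, Herman \cite{He} constructed Denjoy counterexamples with modulus $\omega_\beta$ for every $\beta>1$, and Kim and Koberda \cite{KK} did so whenever $\int_0dt/\omega(t)<\infty$. Our second result shows that for surface groups the exponent $2$ is the right one.

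\begin{thm}\label{thm:ex}
For every $\beta>2$ and every $g\ge2$, there is a maximal action of $\Gamma$ of class $C^{1+\omega_\beta}$ with an exceptional minimal set. It is obtained from a Fuchsian action by blowing up the orbit of a fixed point of a hyperbolic element.
\end{thm}

The borderline modulus $\omega_2$ is not covered by either theorem. For the classical regularity classes, however, the answer is complete.

\begin{cor}\label{cor:classes}
A maximal action whose derivatives are log-Lipschitz, or in the Zygmund class, is minimal. There is a non-minimal maximal action which is of class $C^{1+\alpha}$ for all $\alpha<1$ simultaneously.
\end{cor}

The Zygmund class is natural here, since it contains the boundary actions of negatively curved surfaces \cite{HK}. We know of no earlier non-minimal example in a H\"older class. Minimality was recently proved for faithful piecewise linear actions of surface groups \cite[Corollary 1.4]{DEKK}; that result neither implies nor follows from ours.

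Behind the theorem of Ghys lies a theorem of Duminy \cite{CC}: in a $C^2$ foliation of codimension one of a closed manifold, a leaf on the border of an exceptional minimal set has infinitely many ends. Our examples show that this also fails very close to $C^2$, even in the absence of invariant measures.

\begin{cor}\label{cor:fol}
For every $\beta>2$, some closed $3$-manifold carries a codimension one foliation, transversely of class $C^{1+\omega_\beta}$ and with no transverse invariant measure, that has an exceptional minimal set whose border leaves are cylinders.
\end{cor}

Section \ref{sec:back} fixes notation, collects the tools we need, and deduces the corollaries. Theorem \ref{thm:min} is proved in Section \ref{sec:min}, and Theorem \ref{thm:ex} in Section \ref{sec:ex}. These two sections can be read independently. We end with some questions in Section \ref{sec:end}.

\section{Background}\label{sec:back}

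Throughout, $C$ and $c$ denote positive constants whose values may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$. The circle $S^1$ has length $1$. We realize $\Gamma$ as a cocompact Fuchsian group, fix $o\in\HH$, give $\partial\HH$ the angular metric at $o$, and put $|\gamma|=d(o,\gamma o)$. The translates $\gamma D$ of the Dirichlet polygon $D$ at $o$ are called \emph{tiles}, and we identify $\gamma D$ with $\gamma$.

\subsection{Maximal actions and gaps}

\begin{thm}[Matsumoto \cite{Ma}]\label{thm:mats}
An action $\rho$ of $\Gamma$ is maximal if and only if, for one of the two orientations of $S^1$, there is a continuous monotone map $\pi:S^1\to\partial\HH$ of degree one with $\pi\circ\rho(\gamma)=\gamma\circ\pi$ for all $\gamma$.
\end{thm}

This holds for any Fuchsian realization, since all of them are topologically conjugate. Let $\mu$ be the image of Lebesgue measure under $\pi$, and let $\ell(p)=\mu(\{p\})$. If $\ell(p)>0$, we call $p$ a \emph{gap point} and $\pi^{-1}(p)$ a \emph{gap}. If there are no gaps, then $\pi$ is a conjugacy. Otherwise the complement of the interiors of the gaps is an exceptional minimal set.

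\subsection{Distortion}

Write $\Dist(g,U)$ for the oscillation of $\log Dg$ on an interval $U$. It is subadditive under composition. For $g$ in a fixed finite set of $C^{1+\omega}$ diffeomorphisms, $\Dist(g,U)\le C\omega(|U|)$. The following estimate goes back to Schwartz \cite{Sc}.

\begin{lem}\label{lem:sch}
Let $g_1,\dots,g_m$ belong to a fixed finite set of $C^{1+\omega}$ diffeomorphisms. Let $I\subset U$ be intervals with images $I_j,U_j$ under $g_j\cdots g_1$, and put $K=2|U|/|I|$. There is $\epsilon_0>0$, depending only on the finite set, such that if $\sum_{j<m}\omega(K|I_j|)\le\epsilon_0$, then $|U_j|\le K|I_j|$ and $\Dist(g_j\cdots g_1,U)\le\log2$ for all $j\le m$.
\end{lem}

\begin{proof}
If the first conclusion holds below $j$, the distortion at step $j$ is at most $C\epsilon_0\le\log 2$. This gives the first conclusion for $j$.
\end{proof}

\subsection{The Bowen--Series map}

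\begin{thm}[Bowen--Series \cite{BS}]
For a suitable Fuchsian realization of $\Gamma$, there are a partition of $\partial\HH$ into finitely many half-open arcs and a map $T:\partial\HH\to\partial\HH$ with the following properties. On each arc $T$ agrees with an element of $\Gamma$, the image of each arc is a union of arcs, and some iterate of $T$ is uniformly expanding.
\end{thm}

We call these the \emph{Markov arcs}. Let $\gamma_j\in\Gamma$ be the product of the $j$ elements used to compute $T^j\eta$. The sequence $\gamma_j^{-1}o$ has bounded steps, and by expansion the Busemann function of $\eta$ decreases along it at a definite linear rate. Hence
\begin{equation}\label{eq:qg}
(\gamma_j^{-1}o)_{j\ge0}\text{ is a uniform quasi-geodesic ray from $o$ to $\eta$.}
\end{equation}

\subsection{Actions with prescribed gaps}

One can change the metric on a circle by parametrizing it with a measure; see \cite{FM,LSV} for boundary circles and \cite{DKN} for group actions. We need this for atomic measures, combined with an equivariant interpolation in the gaps as in \cite{DKN,KK}.

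Let $\cO\subset\partial\HH$ be a $\Gamma$-orbit, let $\ell:\cO\to(0,\infty)$ be summable, and put $\mu=\sum\ell(p)\delta_p$. Call $\varphi:\cO\to\mathbb R$ \emph{$\omega$-regular} if $|\varphi(p)-\varphi(p')|\le C\omega(\mu(W))$ for every closed arc $W$ and all $p,p'\in W\cap\cO$.

\begin{lem}\label{lem:real}
Suppose that $\varphi_g(p)=\log(\ell(gp)/\ell(p))$ is $\omega$-regular for each $g\in\Gamma$. Then there is a maximal action of class $C^{1+\omega}$ whose set of gap points is $\cO$.
\end{lem}

\begin{proof}
Normalize $\mu$ to have mass $1$, and replace each $p\in\cO$ by an interval $I_p$ of length $\ell(p)$. We get a circle in which the $I_p$ have full measure. The one-sided limits $\varphi_g^\pm(p)$ of $\varphi_g$ at $p$ exist, by regularity. The differences $\delta_g^\pm=\varphi^\pm_g-\varphi_g$ are additive cocycles, and $|\delta^\pm_g(p)|\le C\omega(\ell(p))$.

Take smooth vector fields $X_\pm$ on $[0,1]$ with disjoint supports, such that $X_-(t)=t$ near $0$ and $X_+(t)=t-1$ near $1$. In affine coordinates, let $\rho(g):I_p\to I_{gp}$ be
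\[
\exp(\delta_g^-(p)X_-)\circ\exp(\delta_g^+(p)X_+).
\]
This extends to an action on the circle, which is maximal by Theorem \ref{thm:mats}. On $I_p$, the function $\log D\rho(g)$ has end values $\varphi_g^\pm(p)$ and Lipschitz constant at most $C\omega(\ell(p))/\ell(p)$. By concavity it has modulus $C\omega$ there. Between the facing endpoints of two gaps it has modulus $C\omega$ by regularity. So it extends to the circle with modulus $C\omega$. Since $\rho(g)$ permutes the gaps and these have full measure, $\rho(g)$ is a primitive of the exponential of this extension.
\end{proof}

\subsection{Proof of the corollaries}

Zygmund functions have modulus $C\omega_1$, and $\omega_3(t)=O(t^\alpha)$ for all $\alpha<1$. This gives Corollary \ref{cor:classes}. For Corollary \ref{cor:fol}, suspend the action of Theorem \ref{thm:ex}. An invariant measure would project to an invariant measure for the Fuchsian action, so there is none. The border leaves are the quotients of $\HH$ by the stabilizers of the gaps, which are infinite cyclic. \qed

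\section{Maximal actions below the threshold are minimal}\label{sec:min}

In this section $\omega(t)=o(t\log^2(1/t))$, and $\rho$ is a maximal action of class $C^{1+\omega}$ which has gaps. We first show that the gaps which shrink quickly under the inverse branches of $T$ have very small total length. This lets us carry a gap far across $\HH$ with almost no distortion, which leads to a contradiction.

\subsection{Distortion along orbits of bounded multiplicity}

The \emph{multiplicity} of a family of arcs is the largest number of its members with a common point. Summing $\omega$ along an orbit of length $n$ and bounded multiplicity gives distortion $o(\log^2n)$. We gain a logarithm by choosing the best of $\log n$ parallel routes in $\HH$.

\begin{lem}\label{lem:tool}
Fix $M$. Let $W$ be a closed arc in a Markov arc, and let $W_s=g_s\cdots g_1W$, $0\le s\le t$, be its images under successive inverse branches of $T$. If $t\le n$ and $(W_s)$ has multiplicity at most $M$, then
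\[
\Dist\big(\rho(g_t\cdots g_1),\pi^{-1}W\big)=o(\log n),
\]
uniformly in $W$ and in the branches.
\end{lem}

\begin{proof}
Put $z_s=(g_s\cdots g_1)^{-1}$. If $\Pi$ is a chain of adjacent tiles from $1$ to $z_t$, the distortion is at most $C\sum_{\gamma\in\Pi}\omega(\mu(\gamma^{-1}W))$. By concavity, a set of at most $m$ tiles with $\sum\mu(\gamma^{-1}W)\le S$ contributes at most $Cm\,\omega(S/m)$.

Let $\Sigma$ be the segment $[o,z_to]$ and $R=\lceil\log n\rceil$. By \eqref{eq:qg}, $\Sigma$ is at bounded Hausdorff distance from $\{z_so\}$, and $o$ is within $C$ of $[z_to,\xi)$ for each $\xi\in W$. Any part of $\Sigma$ of length at most $3R$ therefore contributes at most $CR\,\omega(CM/R)=o(\log n)$. So we may assume that $\Sigma$ is longer than $3R$.

Consider the points within $R$ of $\Sigma$ whose projection to $\Sigma$ is at distance at least $R$ from $o$, and let $\mathcal N$ be the set of tiles containing such a point. We claim that $(\gamma^{-1}W)_{\gamma\in\mathcal N}$ has multiplicity at most $CM$. Fix $\eta\in\partial\HH$, and let $g$ be a tile containing the point of $[o,\eta)$ at distance $R$ from $o$. Suppose $\gamma\in\mathcal N$ and $\gamma\eta\in W$. Up to a bounded error, the ray $[\gamma o,\gamma\eta)$ runs to $\Sigma$ and then along $\Sigma$ to $o$. So $\gamma go$ is within $C$ of $\Sigma$, and $\gamma g=z_s\phi$ for some $s$ and some $\phi$ in a fixed finite set. Then $\phi g^{-1}\eta\in W_s$. For each $\phi$ there are at most $M$ such $s$, which proves the claim.

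Thus $\sum_{\mathcal N}\mu(\gamma^{-1}W)\le CM$. On one side of $\Sigma$, consider the equidistant curves at distances $1,\dots,R$. A tile meets boundedly many of them, so the sum of $\mu(\gamma^{-1}W)$ along one of them is at most $CM/R$. In the same way choose two perpendiculars to $\Sigma$ of length $R$, each with sum at most $CM/R$: one with foot at distance between $R$ and $2R$ from $o$, and one with foot within $R$ of $z_to$. These three curves give a detour through at most $Cne^R\le Cn^2$ distinct tiles. It contributes at most $Cn^2\omega(CM/(Rn^2))=o(\log n)$. The two remaining ends of $\Sigma$ were estimated above.
\end{proof}

\subsection{Return times}

We now look for orbits of bounded multiplicity, in the spirit of Denjoy's use of closest returns. Let $h$ be the number of Markov arcs. Gap points are dense, so we can \emph{mark} one gap point in the interior of each Markov arc.

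Let $x_0,\dots,x_N$ satisfy $Tx_t=x_{t-1}$, with $x_1,\dots,x_N$ distinct and unmarked. Let $A_t$ be the Markov arc containing $x_t$, let $e_t$ be its marked point, and let $g_t\in\Gamma$ be the inverse of the element defining $T$ on $A_t$. We write $A[a,b]$ for the word $A_a\cdots A_b$. For $1\le s\le t\le N$, let $W_s\subset A_s$ be the closed arc between $x_s$ and $e_s$, and put
\[
W_{s,t}=g_t\cdots g_{s+1}W_s .
\]
Let $\mult(s,t)$ be the multiplicity of $W_{s,s},\dots,W_{s,t}$. Let $r(s)$ be the least $d\ge1$ such that $W_{s,s+d}$ meets $W_s$, and put $r(s)=N$ if there is none. Applying powers of $T$, we see that
\begin{equation}\label{eq:ret}
W_{s,t}\cap W_{s,t+d}\ne\emptyset,\ d\ge1\ \Longrightarrow\ d\ge r(s)\text{ and }A[s,t]=A[s+d,t+d].
\end{equation}

The marked points cut the Markov arcs into $2h$ half-arcs. Order the half-arcs arbitrarily, and within each one declare points closer to the marked point to be \emph{higher}. This totally orders the unmarked points. If $W_{s,s+d}$ meets $W_s$ and $d<s$, then $x_{s+d}\in W_s$ or $x_s\in W_{s,s+d}$, because $\Gamma$ preserves orientation. In the second case $x_{s-d}\in W_s$. Hence
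\begin{equation}\label{eq:high}
\text{one of $x_{s+d}$ and $x_{s-d}$ is higher than $x_s$.}
\end{equation}

\begin{lem}\label{lem:per}
Suppose that $a,d\ge1$, that $A[a,b]=A[a+d,b+d]$, and that $r\le r_0$ on $[a,b+d]$. Put $L=2(h+1)r_0$. Then $A[a,b-L]$ has a period at most $L$.
\end{lem}

\begin{proof}
We may assume $d>L$ and $b-L\ge a$. For $t\in(b-L,b]$ put $Z_t=g_t\cdots g_{a+1}A_a$. This arc contains both $x_t$ and $x_{t+d}$. If $Z_t$ meets $Z_{t'}$ with $t<t'$, then $A[a,t']$ has period $t'-t$, and we are done.

So suppose the $Z_t$ are pairwise disjoint. At most $h$ of them contain a marked point. Hence there are adjacent blocks $B_1<B_2$ of $r_0$ indices each for which no $Z_t$ does. These $Z_t$ are disjoint intervals for the height order. Suppose the highest of them has its index in $B_2$. Then some point indexed in $B_2$ is higher than all points indexed in $B_1$ or in $B_1+d$. So the highest point $x_s$ with $\min B_1\le s\le\max B_1+d$ has its index in neither block, and $[s-r_0,s+r_0]$ stays in this range. This contradicts \eqref{eq:high}. If the highest $Z_t$ has its index in $B_1$, argue in the same way with $B_2<B_1+d<B_2+d$.
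\end{proof}

We will use the theorem of Fine and Wilf \cite{FW}: a word of length at least $d+d'$ with periods $d$ and $d'$ has period $\gcd(d,d')$. From now on $M=60(h+1)^2$.

\begin{lem}\label{lem:tri}
Let $1\le s\le t_1\le t_2\le t_3\le N$, and suppose that $r\le2r(s)$ on $[s,t_3]$. Then one of the following holds:
\begin{enumerate}[(a)]
\item $\mult(s,t_1)\le M$;
\item $\mult(s',t_3)\le M$ for some $s'\in[s,t_2]$;
\item $A[s,t_2]$ has a period at most $t_1-s$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $L=4(h+1)r(s)$. For $s'\in[s,t_3]$, let $v(s')$ be the largest $v\le t_3$ such that $A[s',v]$ has a period at most $L$. Suppose that arcs $W_{s',t}$ with $t\le t_3$ have a common point. By \eqref{eq:ret} their indices $t$ are at least $r(s')$ apart. By \eqref{eq:ret} and Lemma \ref{lem:per}, all these indices but the last are at most $v(s')+L$. Hence
\begin{equation}\label{eq:mult}
\mult(s',t_3)\le2+\frac{v(s')+L-s'}{r(s')}.
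\end{equation}

If $t_1-s\le L$, then (a) follows from \eqref{eq:ret}. Otherwise (c) holds if $v:=v(s)\ge t_2$, so assume $v<t_2$. If $v-s\le6L$, then \eqref{eq:mult} gives (b) with $s'=s$. So assume $v-s>6L$, and let $d\le L$ be the least period of $A[s,v]$.

Suppose first that $d<r(s)$. The increasing map $g=g_{s+d}\cdots g_{s+1}$ sends $A_s$ into itself and moves $W_s$ off itself. So all its positive powers move $W_s$ off itself. If $W_{s,t}$ met $W_{s,t'}$ with $s+L\le t<t'\le v$, then $d$ would divide $t'-t$ by Fine--Wilf, and $g^{(t'-t)/d}W_s$ would meet $W_s$. So at most one of the indices considered above lies in $[s+L,v]$. Then $\mult(s,t_3)\le4+2L/r(s)$, and (b) holds.

Suppose now that $d\ge r(s)$. Let $s'$ maximize $r$ on $[v-6L,v-2L]$. We claim that $2(h+1)r(s')\ge d$. Otherwise Lemma \ref{lem:per}, applied to $[a,b]=[v-6L,v-3L]$ with shift $d$, shows that $A[v-6L,v-4L]$ has a period less than $d$. By Fine--Wilf this contradicts the minimality of $d$. Next, $v(s')=v$. Indeed, if $A[s',v+1]$ had a period at most $L$, then Fine--Wilf applied to $A[s',v]$ would give $A_{v+1}=A_{v+1-d}$. Now \eqref{eq:mult} gives $\mult(s',t_3)\le2+56(h+1)^2$, which is (b).
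\end{proof}

\subsection{Gaps that shrink quickly}

\begin{prop}\label{prop:fast}
Fix $c_0>0$. For all large $n$, the gap points $p$ such that $\ell(p)\le\exp(-n^{1/4})$ and $\ell(T^Np)\ge c_0$ for some $N\le n$ satisfy $\sum\ell(p)\le1/n$.
\end{prop}

\begin{proof}
We may assume that $\ell\ge c_0$ at the marked points. Let $\mathcal S(k)$ be the set defined as in the statement with $e^{-k}$ in place of $\exp(-n^{1/4})$, and let $S(k)\le1$ be the sum of $\ell$ over it. We will show that
\begin{equation}\label{eq:rec}
S(k)\le n^{-1/7}S(k/2)+n^{-2}\qquad\text{for }k\ge2^{-8}n^{1/4}.
\end{equation}
Eight applications of \eqref{eq:rec} prove the proposition.

Given $p\in\mathcal S(k)$, take $N$ minimal and put $x_t=T^{N-t}p$ and $u_t=\ell(x_t)$. The previous subsection applies to this orbit, and $u_{t+1}\asymp u_t$. For the integers $i$ with $e^{-k}<n^{-10i}\le e^{-k/2}$, let $\tau_i$ be the last $t$ with $u_t\ge n^{-10i}$. Then $u_{\tau_i}\asymp n^{-10i}$, and $u_t\le u_{\tau_i}$ for $t\ge\tau_i$. Each \emph{window} $(\tau_i,\tau_{i+1}]$ has length at least $c\log n$.

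\emph{Step 1: repetitive points are negligible.} Call $p$ \emph{repetitive} if, for some window and some $d\in[1,\tau_i]$, we have $A_t=A_{t-d}$ for all $t\in(\tau_i,\tau_{i+1}]$. Then $y=x_{\tau_{i+1}}$ is determined by $x_{\tau_i}$, $d$ and the length of the window. Also $\ell(y)\le Cn^{-10}\ell(x_{\tau_i})$. So the sum of $\ell$ over all possible $y$ is at most $Cn^{-8}$.

Fix $y$, and choose an interval $U$ of length $n^{-2}$ that contains the gap of $y$ and lies over its Markov arc. Since $u_t\le\ell(y)$ at later times and $n\,\omega(2n^{-2})\to0$, Lemma \ref{lem:sch} applies. It gives $\ell(p)\le2n^2\ell(y)|U'|$, where $U'$ is the image of $U$ under the inverse branch taking $y$ to $p$. Distinct branches of the same length have disjoint images. So the repetitive points contribute at most $Cn^{-8}\cdot n^3\le n^{-2}$.

\emph{Step 2: the other points have many good times.} Call a time $s$ in one of the windows \emph{good} if $s\le\tau_i$ and $\mult(s,\tau_{i+1})\le M$ for some $i$. The maximum of $r$ on a window lies in $[1,n]$, so it can be doubled at most $\log_2n$ times. Hence any $3\lceil\log_2n\rceil+4$ consecutive windows contain four consecutive ones on which $r$ is at most twice its maximum on the first. Let the first be $(\tau_j,\tau_{j+1}]$, with the maximum attained at $s$. Apply Lemma \ref{lem:tri} with $(t_1,t_2,t_3)=(\tau_{j+2},\tau_{j+3},\tau_{j+4})$. Cases (a) and (b) give a good time in these four windows, and in case (c) the point $p$ is repetitive. There are at least $ck/\log n$ windows, so a non-repetitive point has at least $n^{1/6}$ good times.

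\emph{Step 3: a good time factorizes the length.} Let $s$ be good. By Lemma \ref{lem:tool}, the ratio $\mu(W_{s,t})/u_t$ varies by a factor $n^{o(1)}$ on $[s,\tau_{i+1}]$. As $\mu(W_{s,\tau_i})\le1$, we get $\mu(W_{s,\tau_{i+1}})\le n^{-9}$. From time $\tau_{i+1}$ on, Lemma \ref{lem:sch} bounds the distortion by $\log2$. Put $e'=g_N\cdots g_{s+1}e_s$. Comparing the gaps at the two ends of $W_s$, we obtain
\begin{equation}\label{eq:fac}
\ell(p)\le n^{o(1)}\,\ell(x_s)\,\ell(e'),\qquad x_s\in\mathcal S(k/2).
\end{equation}

The map $(p,s)\mapsto(x_s,e')$ is at most $M$-to-one. Indeed, $x_s$ determines $e_s$, and $(p,s)$ is determined by $x_s$, $e'$ and $j=N-s$. The integer $j$ satisfies $T^je'=e_s$. If it is not among the first $M$ such integers, then $e_s$ is periodic, say with least period $d$, and the arcs $W_{s,s},W_{s,s+d},\dots,W_{s,s+Md}$ all contain $e_s$. For large $n$ this is impossible, since $s$ is good and $\tau_{i+1}-s\ge c\log n$.

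Now sum \eqref{eq:fac} over non-repetitive $p$ and their good times, and use $\sum\ell(e')\le1$. These points contribute at most $n^{-1/6+o(1)}S(k/2)$, which proves \eqref{eq:rec}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:min}}

This last step adapts the idea of Duminy's proof \cite{CC}. Fix a gap point $x$ and put $u(\gamma)=\ell(\gamma^{-1}x)$. Its values on adjacent tiles are comparable. The \emph{cost} of a chain of tiles is the sum of $\omega(u)$ along it. The stabilizer $Z$ of $x$ is trivial or infinite cyclic, and $\sum_{Z\backslash\Gamma}u\le1$.

Let $Y$ be a closed arc avoiding $x$ and, if $Z\ne1$, the other fixed point of $Z$. Consider the sector with vertex $o$ over $Y$. Each coset $Z\gamma$ has boundedly many tiles meeting the sector, so $u$ is summable over the sector. A tile $\gamma$ is met by a set of rays from $o$ of measure at most $Ce^{-|\gamma|}$. Hence almost every $y\in\partial\HH$ is \emph{good}, meaning that $u(\gamma)\le C_ye^{-|\gamma|}$ along $[o,y)$. Good rays have finite cost.

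\begin{lem}\label{lem:cross}
The two sides of the sector are joined by chains which leave every compact set and whose cost tends to $0$.
\end{lem}

\begin{proof}
For large $k$, choose $n_k\in[k^3,2k^3]$ so that $\sum u\le Ck^{-3}$ over the tiles of the sector with $|\gamma|$ within a fixed distance of $n_k$. Take the union of the tiles of the sector with $u\ge e^{-k}$ and $|\gamma|\le n_k$. It is bounded, and for large $k$ it contains any given bounded part of the sector. Its frontier in the sector contains a path joining the two sides, and this gives a chain of distinct tiles. On this chain $u\ge ce^{-k}$. Moreover, each of its tiles has either $\big||\gamma|-n_k\big|\le C$, or $u\le Ce^{-k}$ and $|\gamma|\le Ck^3$.

For $\gamma$ in the sector, $o$ is within $C$ of $[\gamma o,x)$. By \eqref{eq:qg}, some $T^N(\gamma^{-1}x)$ with $N\le C(|\gamma|+1)$ lies in a fixed finite subset of $\Gamma x$. So Proposition \ref{prop:fast}, with $n=Ck^3$, applies to the tiles of the second kind. Altogether $\sum u\le Ck^{-3}$ along the chain. Since $\omega(u)\le Ck^2u$ there, the cost is $O(1/k)$.
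\end{proof}

Fix a good point $y$, and a tile $\gamma_0$ so far along $[o,y)$ that the rest of the ray has cost at most $\epsilon_0/8$. Let $U$ be the image under $\rho(\gamma_0)$ of the interval concentric with the gap of $\gamma_0^{-1}x$ and twice as long. Then $\pi(U)$ is a neighbourhood of $x$. By Lemma \ref{lem:sch}, along any chain from $\gamma_0$ of cost at most $\epsilon_0/4$,
\begin{equation}\label{eq:carry}
|\rho(\gamma)^{-1}U|\le4u(\gamma)\qquad\text{and}\qquad\Dist(\rho(\gamma)^{-1},U)\le C.
\end{equation}

Suppose $Z=\langle\zeta\rangle\ne1$. The point $\zeta y$ is good and lies on the same side of the axis of $\zeta$ as $y$. Apply Lemma \ref{lem:cross} to the arc between $y$ and $\zeta y$, and extend the chains along the tail of $[o,\zeta y)$. We obtain tiles $\gamma_k$ going to infinity along $[o,y)$, and chains from $\gamma_k$ to $\zeta\gamma_k$ of cost $o(1)$. By \eqref{eq:carry}, the map $\rho(\gamma_k^{-1}\zeta^{-1}\gamma_k)$ has distortion $o(1)$ on $U_k=\rho(\gamma_k)^{-1}U$. It preserves the gap of $\gamma_k^{-1}x$, so it moves points of $U_k$ by $o(|U_k|)$. Transporting this back to $U$ with bounded distortion shows that $\rho(\zeta)$ is the identity on $U$. This is absurd, because $\zeta$ has isolated fixed points.

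Suppose $Z=1$. Let $\gamma_R$ be a tile containing the point of $[o,x)$ at distance $R$ from $o$. Let $\sigma_R$ be the sum of $u$ over the tiles meeting the half-plane beyond this point, so that $\sigma_R\to0$. Averaging over the rays from this point into the half-plane, we find one which ends at a good point $y'\ne x$ and has $u\le C\sigma_Re^{-j}$ at distance $j$. Its cost tends to $0$ with $\sigma_R$. Go out along $[o,y)$, cross to this ray by Lemma \ref{lem:cross}, and come back along it to $\gamma_R$. For large $R$, \eqref{eq:carry} gives $|\rho(\gamma_R)^{-1}U|\le4u(\gamma_R)\to0$. But $\gamma_R^{-1}\pi(U)$ contains a half-circle for large $R$, so this length is bounded below. This contradiction proves Theorem \ref{thm:min}. \qed

\section{Constructing exceptional maximal actions}\label{sec:ex}

Fix $\beta=2b>2$. By Lemma \ref{lem:real}, it is enough to choose lengths on an orbit. We first choose lengths for a free semigroup, together with a probability measure on its backward orbits. We then use the measure to spread the lengths to all of $\Gamma$. Each of the two steps costs a factor $\log^b(1/t)$.

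\subsection{A model on a free semigroup}

Consider the alphabet $\{1,\dots,f\}$. A \emph{cell} is a symbol $wR_i$, where $w$ is a finite word and $0\le i\le f$. Its \emph{depth} is the length $|w|$. Order the cells lexicographically, with
\[
R_0<1<R_1<2<\dots<f<R_f,
\]
and let $\sigma$ delete the first letter.

\begin{prop}\label{prop:model}
There are an integer $f$, a positive function $\lambda$ on cells, and a non-negative function $m$ on words, with the following properties.
\begin{enumerate}[(M1)]
\item $\sum_x\lambda(x)<\infty$.
\item The function $\Psi(x)=\log(\lambda(\sigma x)/\lambda(x))$ is bounded. For cells $x<x'$ with the same first letter,
\[
|\Psi(x)-\Psi(x')|\le C\omega_b\Big(\sum_{x\le y\le x'}\lambda(y)\Big).
\]
\item $m(\emptyset)=1$ and $m(w)=\sum_im(iw)$. Moreover $m(w)\le C|w|^{-2}$ and $m(w)\le C\omega_b(\lambda(wR_0))$.
\end{enumerate}
\end{prop}

The letter $f$ will act like a map with a neutral fixed point. We use its long approach to that point to build horseshoes whose holes are extremely small.

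\begin{proof}
\emph{Step 1: parameters.} Choose $\theta\in(1,b)$ and an integer $q\ge2$ with $\theta(1+\theta^{-q})<b$, and put $f=2q+1$. For $j\ge j_0$, with $j_0$ large, let
\[
K_j=\lceil\exp(\theta^j)\rceil,\qquad N_j=2\lceil\exp(\theta^{j/\theta})\rceil,\qquad r_n=c\sum_{j\ge j_0}\frac{N_j}{j^2(n+N_j)^2},
\]
where $c$ makes $\sum_{n\ge0}r_n=1$. Put $K_j=1$ for $j<j_0$. We have $4N_j\le N_{j+1}<K_j$ and $\sum_{l\le j}\log N_l=o(\log K_j)$. The second differences of $\log r_n$ are $O((n+1)^{-2})$, and hence $O(r_n)$. For $n$ in the \emph{range} $[N_j/2,3N_j/2]$ of stage $j$, we have $c/(j^2N_j)\le r_n\le C/N_j$. Since $\log K_j\asymp(\log N_j)^\theta$, it follows that
\begin{equation}\label{eq:speed}
(\log K_j)/N_j\le C\omega_b(r_n).
\end{equation}

Let $X=[0,2]$. Divide $[0,1)$ into intervals $J_0<J_1<\cdots$ of lengths $r_n$, and let $H_n=2-J_n$. Let $P_n:[-7,7]\to J_n$ be affine and increasing. Fix increasing affine maps $E_1,\dots,E_{2q}:X\to(-5,5)$ whose images are disjoint and in this order. Let $G_0,\dots,G_{2q}$ be the complementary intervals in $[-7,7]$. We will choose diffeomorphisms $\Phi_n$ supported in $[-6,6]$, and put
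\[
B_{n,i}=P_n\Phi_nE_i:X\to J_n .
\]

\emph{Step 2: the horseshoe of stage $j$.} Write $N=N_j$, $K=K_j$ and $\kappa=(1-1/K)/2$. The \emph{pair} of stage $j$ consists of the letters $a=2(j\bmod q)+1$ and $a+1$. Put $I^-=E_aP_N[-7,1]$ and $I^+=E_{a+1}P_N[-1,7]$, and call the interval between them the \emph{middle}. We construct an isotopy from the identity, generated by $C^2$-bounded vector fields supported in $[-6,6]$ and lasting a time $O(\log K)$.

The intervals $I^\pm$ have length $\asymp r_N$ and lie near the centres of $E_aX$ and $E_{a+1}X$. First expand them affinely to a definite size, using vector fields supported in $E_aX$ and $E_{a+1}X$. Then move them affinely onto $[-1-8\kappa,-1]$ and $[1,1+8\kappa]$ in bounded time. This takes time $O(\log N)$, so all derivatives so far are at least $N^{-C}$.

Next let $u:(-6,6)\to\mathbb R$ be an odd increasing diffeomorphism, equal to the identity on $[-5,5]$ and to $\exp((6-t)^{-2})$ near $6$. Then $u'\asymp(1+|u|)\log^{3/2}(2+|u|)$. Let $y(u)$ be a smooth odd function, equal to $u-1$ for $u\ge1/2$ and to $-u^3$ near $0$, and negative on $(0,1)$. Extended by zero, the fields $y(u)\partial_u$ and $-u\partial_u$ are $C^2$ in the variable $t$. Flow along the first for time $\log K$, and then along the second for time $\log K$.

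On $u\ge1$, each map in this second part is affine in $u$, with a slope $s\in[1,K]$, and takes $u$ into $(0,su]$. So its derivative in $t$ is at least $c(\log K)^{-3/2}$. The final map there is $u\mapsto u-2\kappa$, whose derivative in $t$ is $\asymp1$. The case $u\le-1$ is symmetric. On $(-1,1)$ the first flow has derivative $y(\text{end})/y(\text{start})\ge c(\log K)^{-3/2}$, and the second has derivative at least $1/K$.

Let $\Phi_n$ run through the whole isotopy at constant speed for $N/2\le n\le N$, and back again for $N\le n\le3N/2$. For $n$ outside all the ranges, let $\Phi_n$ be the identity. For $n$ in the range of stage $j$ we have:
\begin{enumerate}[(i)]
\item $\log D(\Phi_{n+1}\Phi_n^{-1})$ is bounded by $C\omega_b(r_n)$ and is $C\omega_b(r_n)$-Lipschitz, by \eqref{eq:speed};
\item $D\Phi_n\ge N^{-C}$ off the middle, and $D\Phi_n\ge N^{-C}/K$ on it;
\item $D\Phi_N\asymp1$ outside the convex hull of $E_aX\cup E_{a+1}X$;
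\item in the coordinate $P_N^{-1}$ on $J_N$, the map $B_{N,a}$ is $t\mapsto-1+\kappa(t+1)$ on $[-7,1]$, and $B_{N,a+1}$ is $t\mapsto1+\kappa(t-1)$ on $[-1,7]$.
\end{enumerate}
Put $Q=P_N[-1,1]$, and let $\Lambda\subset J_N$ be the intersection over $k$ of the unions of the images of $X$ under $k$-fold compositions of $B_{N,a}$ and $B_{N,a+1}$. It contains the endpoints of $Q$, and its extreme points are fixed by these two maps. By (iv), $\Lambda\subset Q$. Since $2\kappa<1$, the set $\Lambda$ has measure zero.

\emph{Step 3: the weights.} The \emph{basic pieces} of stage $j$ are the following intervals, each of which stands for a set of cells:
\begin{itemize}
\item $H_n$, for the cell $f^nR_f$;
\item $J_n$ with $n\ne N$, for the cells $f^nR_i$ with $i<f$ and the cells beginning with $f^ni$ with $i<f$;
\item $P_N\Phi_NG_i$, for the cell $f^NR_i$;
\item $B_{N,i}X$ with $i$ not in the pair, for the cells beginning with $f^Ni$.
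\end{itemize}
The \emph{pieces} are the images of the basic pieces under compositions of $B_{N,a}$ and $B_{N,a+1}$. They stand for the sets of cells obtained by prefixing the corresponding \emph{blocks} $f^Na$ and $f^N(a+1)$. The pieces partition the cells, respecting the order, and they partition $X$ up to a null set. For $i<f$, define recursively
\[
\lambda(f^nR_f)=r_n,\qquad\lambda(f^nR_i)=|P_n\Phi_nG_i|,\qquad\lambda(f^nix)=\lambda(x)\frac{|B_{n,i}V|}{|V|},
\]
where $V$ is the piece of $x$ at the stage whose range contains $n$. If there is no such stage, $B_{n,i}$ is affine and we use its slope.

Prefixing a block multiplies the length of a piece and the weights of its cells by the same factor. Induction on the number of letters different from $f$ now shows that the total weight of a piece, or of any $J_n$, is at most its length. This gives (M1). Also,
\begin{equation}\label{eq:ends}
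\text{the first and last cells of a piece $V$ have weight at least $c|V|$,}
\end{equation}
and the same holds for every $J_n$. For $J_n$ this is because $\Phi_n$ fixes $[-7,-6]$ and $[6,7]$. For $B_{N,i}X$ it follows from (iii).

We check (M2). The function $\Psi$ is constant on the cells with a given first letter $i<f$. If $y=f^nR_f$, then $\Psi(fy)=\log(r_n/r_{n+1})$. If $y$ belongs to $J_n$, then
\[
\Psi(fy)=\log\frac{r_n}{r_{n+1}}+\log\frac{|\Phi_nY|}{|\Phi_{n+1}Y|},
\]
where $Y=G_i$ for $y=f^nR_i$, and $Y=E_iV$ for $y=f^nix$. The last term vanishes if $n$ is in no range. In particular $\Psi$ is bounded, so it suffices to estimate $|\Psi(fy)-\Psi(fy')|$ by the weight between $y$ and $y'$.

Suppose $y,y'$ belong to the same $J_n$ and $Y\ne Y'$. Let $d$ be the length of the convex hull of $\Phi_nY\cup\Phi_nY'$. By (i) the difference is at most $C\omega_b(r_n)d\le C\omega_b(r_nd)$. By \eqref{eq:ends} the weight from $y$ to $y'$ is at least $cr_nd$. Suppose instead that $y,y'$ belong to different intervals of the family $\{J_n,H_n\}$, with indices $n\le n'$. Then the weight from one to the other is at least $c(r_n+\dots+r_{n'})$. The difference is at most $C(r_n+\dots+r_{n'})+C\omega_b(r_n)+C\omega_b(r_{n'})$. This proves (M2).

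\emph{Step 4: the measure.} Independently for each $j\ge j_0$, choose an integer $k_j$ uniformly in $(K_j,2K_j]$, and let $v_j$ be a product of $k_j$ blocks of stage $j$ chosen by fair coin tosses. Let $m(w)$ be the probability that the left-infinite word $\cdots v_{j_0+1}v_{j_0}$ ends with $w$. A nonempty word with $m(w)>0$ has the form
\[
w=f^ni\,v\,v_{j-1}\cdots v_{j_0},
\]
where $n\le N_j$, the letter $i$ is in the pair of stage $j$, and $v$ consists of $k<2K_j$ blocks of stage $j$. Consecutive stages have different pairs, so this form is unique. Hence
\[
m(w)\le\bar m:=2^{-k}\prod_{l<j}2^{-k_l}K_l^{-1}.
\]
Stage $j_0$ involves only finitely many words, so assume $j>j_0$. Then $B=k+\sum_{l<j} k_l>K_{j-1}>N_j$, so $|w|\le(B+1)^2$ and $m(w)\le2^{-B}\le C|w|^{-2}$.

To bound $\lambda(wR_0)$ from below, follow a point of $X$ under the maps given by the blocks of $v$. Say that it is \emph{squeezed} at a step if the map $E_a$ or $E_{a+1}$ used at that step sends it into the middle. A squeezed point lands in $Q$, and points of $Q$ stay in $Q$ and are never squeezed. By (iv), every step other than the first and the squeezed one has derivative $\kappa$. Also $\kappa^k\ge c2^{-k}$. The ratios defining $\lambda$ telescope along the blocks, so (ii) gives, for every cell $x$,
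\[
\lambda(vx)\ge2^{-k}N_j^{-C}K_j^{-1}\lambda(x).
\]
If $n$ is in the range of stage $j$, the same argument gives the same bound for $f^nivx$. If $n$ is in the range of an earlier stage $l$, then $E_iX$ misses the middle of stage $l$ unless $l\equiv j\pmod q$. So in every case prefixing $f^ni$ costs at most a further factor $N_j^{-C}K_{j-q}^{-1}$. Applying the displayed bound also to each $v_l$, we get
\[
\frac{\bar m}{\lambda(wR_0)}\le CK_jK_{j-q}\prod_{l\le j}N_l^C=K_j^{1+\theta^{-q}+o(1)}\le CK_{j-1}^b\le C\log^b(1/\bar m).
\]
If $\bar m>\lambda(wR_0)$, we may replace $\bar m$ by $\lambda(wR_0)$ in the logarithm. So in all cases $\bar m\le C\omega_b(\lambda(wR_0))$, and (M3) follows.
\end{proof}

\subsection{Placing the model in the surface group}

Let $F=\langle\sa,\sb\rangle<\Gamma$ be the free group of an embedded one-holed torus with geodesic boundary. Distinct lifts of this subsurface are a definite distance apart. So the limit set of $F$ is disjoint from its image under any $\gamma\notin F$. Let $\cO$ be the $\Gamma$-orbit of a fixed point of the commutator $[\sa,\sb]$.

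Take small disjoint closed arcs $J$ around the attracting point of $\sa$ and $J'$ around the repelling point of $\sb$, with the endpoints of $J$ in $\cO$. For large $L>f$, put $g_i=\sa^L\sb\,\sa^i\sb^L$ for $1\le i\le f$. The arcs $g_iJ$ are disjoint and interior to $J$, and the arcs $g_i^{-1}J'$ are disjoint and interior to $J'$. Relabel so that $g_1J<\dots<g_fJ$, and let $R_0,\dots,R_f$ be the closures of the complementary arcs in $J$. Write $g_w$ for the product corresponding to a word $w$, and identify the cell $wR_i$ with the arc $g_wR_i$. Put
\[
U_k^+=\bigcup_{|w|=k}g_wJ,\qquad U_k^-=\bigcup_{|w|=k}g_w^{-1}J',\qquad K^\pm=\bigcap_kU_k^\pm,\qquad K=K^-\times K^+ .
\]
We view $K$ as a set of oriented geodesics. Points of $K^+$ are positive infinite words in $\sa$ and $\sb$, so $\cO\cap K^+=\emptyset$. Each point of $\cO\cap J$ therefore lies in one or two cells. We let $\bar\lambda(p)$ be the sum of their weights.

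A geodesic $(y,x)\in K$ has \emph{coding elements}, namely the $g_w$ with $x\in g_wJ$ and the $g_w^{-1}$ with $y\in g_w^{-1}J'$. They move $o$ along a uniform quasi-geodesic following $(y,x)$. It follows that $\Gamma K$ is closed in the space of geodesics.

We claim that $\gamma^{-1}(y,x)\in K$ exactly when $\gamma$ is a coding element. Indeed, such a $\gamma$ lies in $F$, on the line from $y$ to $x$ in the Cayley tree, at a vertex preceded by $\sb$ and followed by $\sa^L$. These vertices are precisely the coding elements. After shifting by a coding element, only finitely many $\gamma$ can bring $(y,x)$ close to $K$. So by compactness we can fix $k\ge2$ such that
\begin{equation}\label{eq:code}
\gamma^{-1}(y,x)\notin U_{k-1}^-\times U_{k-1}^+\quad\text{if $(y,x)\in K$ and $\gamma$ is not a coding element.}
\end{equation}

Given any geodesic $(y,x)$, call $\gamma$ \emph{visible} if $\gamma^{-1}(y,x)\in U_k^-\times U_k^+$. If in addition $\gamma^{-1}x\in g_iU_k^+$, then $\gamma g_i$ is visible, and we call it the successor of $\gamma$. A \emph{run} is a maximal sequence of successors. A tile $\gamma$ meeting $(y,x)$ is \emph{regular} if $\gamma^{-1}(y,x)$ is within $\epsilon$ of $\Gamma K$, and \emph{singular} otherwise. By \eqref{eq:code}, we can fix $\epsilon$ so small that the following holds.
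\begin{enumerate}
\item[(R1)] The visible elements in a large fixed neighbourhood of a regular tile belong to a single run, which passes within a bounded distance of the tile.
\end{enumerate}
Conversely, $U_n^-\times U_n^+$ shrinks to $K$, so the following also holds.
\begin{enumerate}
\item[(R2)] A tile lying alongside a run, and far enough from both its ends, is regular.
\end{enumerate}

By (M3), $m$ defines a probability measure on $K^-$ giving mass $m(w)$ to $g_w^{-1}J'$. It gives mass $O(n^{-2})$ to arcs of length $e^{-n}$. We use it to build cutoff functions. Let $I$ be a closed arc and $Y$ an open arc disjoint from $I$. A high power $\eta$ of an element with attracting point in $Y$ and repelling point in the interior of $R_0$ satisfies
\begin{equation}\label{eq:eta}
\eta J'\subset Y,\qquad\eta^{-1}I\subset\operatorname{int}R_0 .
\end{equation}
Call a continuous function $\chi:\partial\HH\to[0,1]$ \emph{adapted to $I$} if its derivative is a finite sum of measures $\pm\eta_*m$ with $\eta^{-1}I\subset\operatorname{int}R_0$. By \eqref{eq:eta}, away from $I$ we can make such a function pass from $0$ to $1$, or back, inside any prescribed open arc.

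Let $\chi_0$ be adapted to $I_0=J$, supported in $U_k^-$, and equal to $1$ on $U_{k+1}^-$. For $p=g_ip'\in\cO\cap U_k^+$ put
\[
\psi_0(p)=\log\big(\bar\lambda(p')/\bar\lambda(p)\big),
\]
and put $\psi_0=0$ elsewhere. The value $\psi_0(p)$ lies between the values of $\Psi$ on the cells containing $p$.

Next consider the compact set of geodesics that meet $D$ and are at distance at least $\epsilon$ from $\Gamma K$. Cover it by finitely many rectangles $\{\chi_\nu=1\}\times I_\nu$, $\nu\ge1$. Here $I_\nu$ is a closed arc with endpoints in $\cO$, the function $\chi_\nu$ is adapted to $I_\nu$, and $\operatorname{supp}\chi_\nu\times I_\nu$ is disjoint from $\Gamma K$ and from the diagonal. Let $\psi_\nu$ be the indicator function of $I_\nu$.

Extend each $\chi_\nu$, $\nu\ge0$, to $\HH$ by radial projection from $o$, with $\chi_\nu(o)=0$. There is $D_0\ge\operatorname{diam}D$ such that $\chi_\nu(z)\psi_\nu(p)=0$ unless $o$ is within $D_0$ of the ray $[z,p)$. Let $\cO_0$ be the finite set of those $p\in\cO$ for which the axis of the stabilizer of $p$ passes within $D_0+1$ of $o$. We redefine all the $\psi_\nu$ to be $0$ on $\cO_0$. For a large constant $S$, put
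\[
h(z,p)=\chi_0(z)\psi_0(p)+S\sum_{\nu\ge1}\chi_\nu(z)\psi_\nu(p),\qquad H(z,p)=\sum_{\gamma\in\Gamma}h(\gamma^{-1}z,\gamma^{-1}p).
\]
The second sum is finite, because $[z,p)$ is asymptotic to the axis of the stabilizer of $p$. Our lengths are
\[
\ell(p)=e^{-H(o,p)},\qquad\text{so that}\qquad\ell(gp)=e^{-H(g^{-1}o,p)}.
\]

Suppose $z$ is within a bounded distance of a geodesic $(y,p)$. For a tile $\gamma$ near this geodesic and at distance $n$ beyond $z$, the radial projection of $\gamma^{-1}z$ is within $Ce^{-n}$ of $\gamma^{-1}y$. So the values of $\chi_\nu$ at these two points differ by $O(n^{-2})$. Summing over $n$,
\begin{equation}\label{eq:tail}
H(z,p)=\sum_{\gamma\text{ beyond }z}h(\gamma^{-1}y,\gamma^{-1}p)+O_S(1),
\end{equation}
where ``beyond'' refers to the projections of $\gamma o$ and $z$ to $(y,p)$. In particular $\ell(gp)\asymp\ell(p)$ for each fixed $g$.

\subsection{The lengths are summable}

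\begin{lem}\label{lem:sum}
If $S$ is large, then $\sum_{p\in\cO}\ell(p)<\infty$.
\end{lem}

\begin{proof}
In this proof $C$ and $c$ do not depend on $S$. Extend $[o,p)$ to a geodesic $(y,p)$, and let $\gamma_0=1,\gamma_1,\dots$ be tiles containing the points of the ray at integer times. Let $n$ be the first time with $\gamma_n^{-1}p\in\cO_0$. Only boundedly many nonzero terms of \eqref{eq:tail} lie beyond time $n$.

Let $l$ be the number of times before $n$ whose tile is singular. Each such tile contributes at least $S$ to the terms with $\nu\ge1$, and a tile occurs boundedly many times. So these terms sum to at least $cSl$.

The singular times cut $[0,n]$ into at most $l+1$ intervals. By (R1), the visible elements along one interval form, up to boundedly many, a part $\gamma,\dots,\gamma g_w$ of a single run. (For a short interval take $w$ empty.) So the tiles at the two ends of the interval differ by $\phi g_w\phi'$, with $\phi,\phi'$ in a fixed finite set. The point $p'=(\gamma g_w)^{-1}p$ lies in a cell of bounded depth. For an interval ending at a singular time, this follows from (R2). For the last interval, $p'$ lies in a fixed finite subset of $\cO$.

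Along the run $\chi_0=1$, except perhaps at the first element. So the terms with $\nu=0$ telescope to $\log(\bar\lambda(p')/\bar\lambda(g_wp'))+O(1)$. This is at least $-\log\lambda^*(w)-C$, where $\lambda^*(w)$ is the sum of $\lambda(wx)$ over the cells $x$ of some fixed bounded depth. By (M1), $\sum_w\lambda^*(w)<\infty$.

The point $p$ is determined by the triples $(\phi,w,\phi')$ and by $\gamma_n^{-1}p\in\cO_0$. Hence, by \eqref{eq:tail},
\[
\sum_p\ell(p)\le e^{O_S(1)}\sum_{l\ge0}e^{-cSl}\Big(C\sum_w\lambda^*(w)\Big)^{l+1},
\]
which is finite for large $S$.
\end{proof}

Fix such an $S$, and put $\mu=\sum\ell(p)\delta_p$.

\subsection{The derivatives are regular}

\begin{lem}\label{lem:low}
For every word $w$ and every $p\in\cO\cap R_i$, we have $\ell(g_wp)\ge c\lambda(wR_i)\ell(p)$.
\end{lem}

\begin{proof}
Choose $y\in K^-\cap g_w^{-1}J'$ and any $x\in K^+$. By \eqref{eq:tail}, $H(g_w^{-1}o,p)-H(o,p)$ equals, up to $O(1)$, the sum of $h(\gamma^{-1}y,\gamma^{-1}p)$ over the tiles between $g_w^{-1}o$ and $o$. For the relevant tiles far from $o$, the geodesic $\gamma^{-1}(y,p)$ is very close to $\gamma^{-1}(y,x)\in\Gamma K$. So their terms with $\nu\ge1$ vanish. By \eqref{eq:code}, their terms with $\nu=0$ come only from $\gamma=g_v^{-1}$, with $v$ a suffix of $w$. These terms telescope to $\log(\bar\lambda(p)/\bar\lambda(g_wp))+O(1)$. Finally $\bar\lambda(p)\asymp1$ and $\bar\lambda(g_wp)\ge\lambda(wR_i)$.
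\end{proof}

It follows that each $\psi_\nu$ is $\omega_b$-regular. To see this, note that $\psi_\nu$ is bounded. So we may ignore the arcs that meet a fixed finite subset of $\cO$, since they have mass at least $c$. This settles the case $\nu\ge1$. For $\nu=0$ it leaves only the arcs inside one component of $U_k^+$. If such an arc meets cells $x<x'$, it contains an endpoint of every cell from $x$ to $x'$. By Lemma \ref{lem:low}, its mass is at least $c\sum_{x\le y\le x'}\lambda(y)$, and (M2) applies.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Fix $g\in\Gamma$. By Lemmas \ref{lem:real} and \ref{lem:sum}, it suffices to show that $H(g^{-1}o,\cdot)-H(o,\cdot)$ is $\omega_{2b}$-regular. This function is a linear combination of the finitely many functions
\[
p\mapsto\sum_\gamma c_\gamma\,\psi_\nu(\gamma^{-1}p),\qquad c_\gamma=\chi_\nu(\gamma^{-1}g^{-1}o)-\chi_\nu(\gamma^{-1}o).
\]
Each single term is $\omega_b$-regular, so we may discard finitely many $\gamma$.

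For the remaining $\gamma$, we have $|c_\gamma|\le\sum_\eta m(\eta^{-1}Y_\gamma)$. Here $\eta$ runs over the elements defining $\chi_\nu$, and $Y_\gamma$ is an arc of length $O(e^{-|\gamma|})$ about the radial projection of $\gamma^{-1}o$. If $y\in K^-$ and $\eta y\in Y_\gamma$, then $[o,\eta y)$ passes within $C$ of $\gamma^{-1}o$. So $\gamma=\phi g_w\eta^{-1}$ for some $w$ with $y\in g_w^{-1}J'$ and some $\phi$ in a fixed finite set. Therefore $|c_\gamma|\le\sum m(w)$, where the sum is over all such expressions for $\gamma$. Distributing $c_\gamma$ among them, we are reduced to finitely many functions of the form
\[
p\mapsto\sum_wc'_w\,\psi_\nu(\eta g_w^{-1}\phi^{-1}p),\qquad|c'_w|\le m(w).
\]

The term indexed by $w$ is supported in the interior of $\phi g_wR_0$. Let $W\subset R_0$ be a closed arc. By (M3), the regularity of $\psi_\nu$, and Lemma \ref{lem:low}, the oscillation of this term on $\phi g_wW$ is at most
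\[
C\,\omega_b(\lambda(wR_0))\,\omega_b(\mu(W))\le C\,\omega_{2b}\big(\lambda(wR_0)\mu(W)\big)\le C\,\omega_{2b}\big(\mu(\phi g_wW)\big).
\]
The term vanishes at the endpoints of $\phi g_wR_0$, which lie in $\cO$. So it is $\omega_{2b}$-regular on the whole circle, with a constant independent of $w$. The arcs $\phi g_wR_0$ have disjoint interiors, so at most two terms contribute to the difference of the values at two points. Hence the sum is $\omega_{2b}$-regular.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The two proofs meet at the same exponent for the same reason. Under the modulus $\omega_\beta$, the argument of Lemma \ref{lem:tool} allows an orbit of length $n$ and bounded multiplicity to have distortion about $\log^{\beta-1}n$. For $\beta>2$ this is enough to shrink a gap, relative to its neighbours, faster than any power of $n$, as happens in the horseshoes of Proposition \ref{prop:model}. For $\beta<2$ the effect is smaller than every power of $n$. At $\beta=2$ it is a power of $n$, and neither argument applies.

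\begin{prob}
Is every maximal action of class $C^{1+\omega_2}$ minimal?
\end{prob}

In our examples the gaps have infinite cyclic stabilizers, and the vanishing of the $\psi_\nu$ on the finite set $\cO_0$ makes essential use of this. It would be interesting to know what else can occur.

\begin{prob}
Which countable $\Gamma$-invariant subsets of $\partial\HH$ are the sets of gap points of maximal actions of class $C^1$, or of class $C^{1+\alpha}$?
\end{prob}

Finally, the suspension of a Fuchsian action is the weak stable foliation of a geodesic flow. It is natural to ask whether the same threshold governs the blow-ups of the weak stable foliations of all transitive Anosov flows in dimension three.

\begin{thebibliography}{DEKK}

\bibitem[BS]{BS} R. Bowen and C. Series, \emph{Markov maps associated with Fuchsian groups}, Publ. Math. IH\'ES 50 (1979), 153--170.

\bibitem[CC]{CC} J. Cantwell and L. Conlon, \emph{Endsets of exceptional leaves; a theorem of G. Duminy}, in Foliations: geometry and dynamics (Warsaw, 2000), World Scientific, 2002, 225--261.

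\bibitem[DKN]{DKN} B. Deroin, V. Kleptsyn and A. Navas, \emph{Sur la dynamique unidimensionnelle en r\'egularit\'e interm\'ediaire}, Acta Math. 199 (2007), 199--262.

\bibitem[DEKK]{DEKK} L. Dinamarca, M. Escayola, S. Kim and T. Koberda, \emph{Hyperbolicity and obstructions to PL actions of the circle}, arXiv:2608.12168.

\bibitem[FM]{FM} K. J. Falconer and D. T. Marsh, \emph{Classification of quasi-circles by Hausdorff dimension}, Nonlinearity 2 (1989), 489--493.

\bibitem[FW]{FW} N. J. Fine and H. S. Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. 16 (1965), 109--114.

\bibitem[Gh1]{Gh1} \'E. Ghys, \emph{Classe d'Euler et minimal exceptionnel}, Topology 26 (1987), 93--105.

\bibitem[Gh2]{Gh2} \'E. Ghys, \emph{Rigidit\'e diff\'erentiable des groupes fuchsiens}, Publ. Math. IH\'ES 78 (1993), 163--185.

\bibitem[He]{He} M. Herman, \emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES 49 (1979), 5--233.

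\bibitem[HK]{HK} S. Hurder and A. Katok, \emph{Differentiability, rigidity and Godbillon--Vey classes for Anosov flows}, Publ. Math. IH\'ES 72 (1990), 5--61.

\bibitem[KK]{KK} S. Kim and T. Koberda, \emph{Integrability of moduli and regularity of Denjoy counterexamples}, Discrete Contin. Dyn. Syst. 40 (2020), 6061--6088.

\bibitem[LSV]{LSV} J.-F. Lafont, B. Schmidt and W. van Limbeek, \emph{Quasicircle boundaries and exotic almost-isometries}, arXiv:1409.8607.

\bibitem[Ma]{Ma} S. Matsumoto, \emph{Some remarks on foliated $S^1$ bundles}, Invent. Math. 90 (1987), 343--358.

\bibitem[Na]{Na} A. Navas, \emph{Group actions on 1-manifolds: a list of very concrete open questions}, Proceedings of the ICM 2018; arXiv:1712.06462.

\bibitem[Sc]{Sc} A. J. Schwartz, \emph{A generalization of a Poincar\'e--Bendixson theorem to closed two-dimensional manifolds}, Amer. J. Math. 85 (1963), 453--458.

\bibitem[Th]{Th} N. Tholozan, \emph{Exotic maximal surface group representations into $\mathrm{Diff}(S^1)$}, abstract of a lecture at the workshop Low-dimensional phenomena: geometry and dynamics, 27 June 2025.

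\end{thebibliography}

\end{document}
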